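\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dc}{dc}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\begin{document}

\title{The order of a rational hyperholomorphic function in $\mathbb R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alpay, Shapiro and Volok characterized rational hyperholomorphic functions by quotients of polynomials, by realizations and by the Gleason problem. We prove a quantitative form of their theorem. Every $\HH^{m\times n}$-valued quotient of polynomials of degree $d$ has a realization of dimension at most $(\kappa+o(1))d^{3/2}$, where $\kappa=\sqrt{m(m+n)/6}$. For almost every quotient the constant $\kappa$ is optimal among realizations without hidden modes, and optimal up to a factor $\sqrt2$ among all realizations. The proof also gives the exact asymptotics of the determinantal complexity of a general polynomial in a fixed number $N\ge3$ of variables. For tall columns of polynomials we find the least dimension asymptotically with no restriction on the realization, and show that hidden modes do lower it.
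\end{abstract}
\maketitle

\section{Introduction}\label{intro}

A rational function of one complex variable, holomorphic at the origin, can be written as a quotient $p/q$ of coprime polynomials, and also as a realization
\[
r(z)=D+zC(I_\ell-zA)^{-1}B.
\]
The sizes of the two forms determine each other. The least possible $\ell$ is $\max(\deg p,\deg q)$, and for this $\ell$ one has $\det(I-zA)=q(z)/q(0)$; see \cite{bgk}.

In quaternionic analysis, holomorphic functions give way to the null solutions of the Cauchy--Fueter operator. The variable $z$ is replaced by the three Fueter variables $\zeta_j$, and the pointwise product by the Cauchy--Kovalevskaya product $\odot$. Alpay, Shapiro and Volok \cite{asv} proved that the functions built from polynomials by sums, products and inverses are exactly those of the form
\begin{equation}\label{real}
R=D+C\odot\Big(I_\ell-\sum_{j=1}^3\zeta_jA_j\Big)^{-\odot}\odot\sum_{j=1}^3\zeta_jB_j ,
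\end{equation}
and exactly those whose Gleason problem can be solved in a finite-dimensional invariant space. The theory has since been carried over to Clifford algebras \cite{acls} and to more general algebras \cite{aps}. The theorem of \cite{asv} does not say how large $\ell$ has to be, and this is the question we study.

Let $R=Q^{-\odot}\odot P$ be $\HH^{m\times n}$-valued, where $P$ and $Q$ are polynomials of degree at most $d$. Our main result, Theorem \ref{main}, gives a realization with
\begin{equation}\label{answer}
\ell\le \sqrt{\frac{m(m+n)}6}\;d^{3/2}+O(d^{10/7}).
\end{equation}
As in one variable, the determinant of its pencil equals the determinant of $Q$. A factor of this determinant which is not a pole of $R$ is called a hidden mode. For almost every $(P,Q)$ our realization has no hidden modes, and no realization without hidden modes improves on the leading term in \eqref{answer}.

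If arbitrary hidden modes are allowed, our lower bound is smaller by a factor $\sqrt2$, and for fixed $m,n$ we have not closed this gap. We do show that any gain in the leading term needs an irreducible hidden mode whose degree is comparable to $d^{3/2}$. We also solve the unrestricted problem for columns of $m$ polynomials when $d\ll m\ll d^3$. There the smaller constant is the true one (Theorem \ref{tall}).

Commutative realizations like \eqref{real} go back to Fornasini and Marchesini \cite{fm}. See \cite{bfm} for hidden modes in two variables, and \cite{ad,cheng} for constructions in several variables. The closest quantitative result that we know is due to Boralevi, van Doornmalen, Draisma, Hochstenbach and Plestenjak \cite{bddhp}. They consider determinantal representations of polynomials of degree $d$ in $N$ variables which depend linearly on the coefficients, and prove that the least size lies between two constant multiples of $d^{N/2}$. Their construction yields realizations with $\ell=O(d^{3/2})$, so the exponent in \eqref{answer} should be credited to them. What is new here is the constant, in both directions. We also obtain the sharp constant for general determinantal representations (Corollary \ref{det}).

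Two ideas are involved. In \cite{bddhp} the coefficients of the polynomial occupy one off-diagonal block of the pencil. We use almost every entry below the diagonal, and solve the resulting nonlinear equations by the implicit function theorem. For the lower bound a plain count of parameters is not enough. We show that pencils without large hidden modes have only half the expected number of moduli, because certain families of them are isotropic for a symplectic form.

Section \ref{back} contains background. In Section \ref{order} we state and prove the main theorem and deduce the result on determinants. Section \ref{hidden} treats tall columns.

\section{Quaternions and hyperholomorphic functions}\label{back}

\subsection{Quaternionic matrices}
Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the imaginary units of $\HH$, and identify $\C$ with $\R+\R\mathbf e_1$. Replacing each entry $a+b\mathbf e_2$ of a matrix, where $a,b\in\C$, by the block
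\[
\begin{pmatrix}a&b\\-\overline b&\overline a\end{pmatrix}
\]
defines an injective, multiplicative, $\R$-linear map $\chi:\HH^{m\times n}\to\C^{2m\times2n}$. Its image is a real form of $\C^{2m\times2n}$. We apply $\chi$ coefficientwise to polynomials and power series in commuting variables. If $Q$ is a square polynomial matrix, then $\det\chi(Q)$ has real coefficients.

\subsection{The Cauchy--Kovalevskaya product}
A function $f$ of $x_0,x_1,x_2,x_3$ is (left-)hyperholomorphic if
\[
\frac{\partial f}{\partial x_0}+\sum_{j=1}^3\mathbf e_j\frac{\partial f}{\partial x_j}=0 .
\]
The germs of such functions at the origin form the space $\mathcal O_\HH$. They are the convergent series $\sum_{\nu\in\Z_+^3}\zeta^\nu f_\nu$ with $f_\nu\in\HH$, where $\zeta^\nu$ is the symmetrized product of powers of the functions $\zeta_j=x_j-x_0\mathbf e_j$. The product $\odot$ is convolution of the coefficients; see \cite{bds,asv}.

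Restriction to $x_0=0$ sends $\zeta^\nu f_\nu$ to $x^\nu f_\nu$, where $x=(x_1,x_2,x_3)$. It is therefore an isomorphism of $(\mathcal O_\HH,\odot)$ onto the ring of convergent power series in three central variables over $\HH$, and it preserves polynomials and their degrees. We identify the two rings. With the notation $A(x)=\sum_jx_jA_j$, formula \eqref{real} becomes
\[
R=D+C(I_\ell-A(x))^{-1}B(x).
\]
Here $A_j,B_j,C,D$ are constant quaternionic matrices. We call $\ell$ the \emph{dimension} of the realization, and put
\[
\Delta_A(x)=\det\chi(I_\ell-A(x)).
\]

\subsection{The Gleason problem}
The Gleason problem for $f\in\mathcal O_\HH^m$ asks for $g_1,g_2,g_3$ with $f-f(0)=\sum_j\zeta_j\odot g_j$. A right subspace $\mathcal W\subset\mathcal O_\HH^m$ is \emph{resolvent-invariant} if the problem for each of its elements has a solution in $\mathcal W$.

\begin{thm}[\cite{asv}]\label{old}
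For $R\in\mathcal O_\HH^{m\times n}$ the following are equivalent.
\begin{enumerate}
\item The entries of $R$ lie in the smallest subring of $\mathcal O_\HH$ which contains the polynomials and the inverse of each of its elements that does not vanish at $0$.
\item $R$ has a realization.
\item Some finite-dimensional resolvent-invariant space contains a solution of the Gleason problem for $Rv$, for every $v\in\HH^n$.
\end{enumerate}
\end{thm}

Such an $R$ is called rational. The least dimensions in (2) and (3) coincide. Indeed, a realization gives the space spanned by the columns of $C(I-A(x))^{-1}$. Conversely, if the columns of $W$ are a basis of a space as in (3), then $W-W(0)=WA(x)$ and $R-R(0)=WB(x)$ for suitable $A_j,B_j$. This is a realization with $C=W(0)$.

By Cramer's rule, $\Delta_AR$ is a polynomial of degree at most $2\ell$. So every rational function is a single quotient $Q^{-\odot}\odot P$ of polynomial matrices with $Q(0)=I$.

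\section{The order of a rational hyperholomorphic function}\label{order}

\subsection{Definitions and the main theorem}
Let $\mathcal P_d$ be the space of $\HH^{m\times n}$-valued hyperholomorphic polynomials of degree at most $d$. Let $\mathcal Q_d$ be the set of pairs $(P,Q)$ in which $P\in\mathcal P_d$ and $Q$ is an $\HH^{m\times m}$-valued polynomial of degree at most $d$ with $Q(0)=I_m$. Both are real affine spaces, and ``almost every'' refers to Lebesgue measure on them. If $R$ is rational, then $\chi(R)$ is a matrix of rational functions on $\C^3$.

\begin{defn}
A \emph{hidden mode} of a realization of $R$ is an irreducible factor of $\Delta_A$ in $\C[x]$ which divides the reduced denominator of no entry of $\chi(R)$. The \emph{order} $\delta(R)$ is the least dimension of a realization of $R$. The least dimension of a realization without hidden modes is denoted by $\delta_0(R)$.
\end{defn}

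\begin{thm}\label{main}
Fix $m,n\ge1$ and put $\kappa=\sqrt{m(m+n)/6}$. For $(P,Q)\in\mathcal Q_d$ let $R=Q^{-\odot}\odot P$.
\begin{enumerate}
\item For every $(P,Q)$, the function $R$ has a realization with $\Delta_A=\det\chi(Q)$ of dimension at most $\kappa d^{3/2}+O(d^{10/7})$. The space in Theorem \ref{old}(3) can be chosen of at most this dimension.
\item For almost every $(P,Q)$, this realization has no hidden modes, and
\[
\delta_0(R)=\kappa d^{3/2}+O(d^{10/7}).
\]
\item For almost every $(P,Q)$, every realization of $R$ satisfies
\[
\ell^2+\tfrac12\ell e+O(\ell+1)\ge\kappa^2d^3,
\]
where $\ell$ is its dimension and $e$ is any upper bound for the degrees of the irreducible factors of $\Delta_A$. In particular,
\[
\delta(R)\ge\frac{\kappa}{\sqrt2}\,d^{3/2}-O(1).
\]
\end{enumerate}
The same statements hold for polynomials $R=P\in\mathcal P_d$, with $Q=I$ and $\kappa=\sqrt{mn/6}$. The implied constants depend only on $m$ and $n$.
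\end{thm}

\subsection{Preparatory lemmas}
It costs little to work with $N\ge3$ central variables $x_1,\dots,x_N$ and coefficients in $\K\in\{\R,\C,\HH\}$. We put
\[
M=N-2,\qquad y=(x_3,\dots,x_N).
\]
Boxes such as $[0,h)^M$ consist of integer points.

A \emph{linearization} of size $\ell$ of a matrix $F$ of power series is an identity
\[
F=C(I_\ell-T(x))^{-1}B,
\]
where $B,C$ are constant, the entries of $T$ have degree at most $1$, and $I-T(0)$ is invertible. It is \emph{triangular} if $T$ is strictly lower triangular. Let $\tau(F)$ be the least size of a triangular linearization of $F$.

A \emph{tree} is a list of real polynomials which starts with $1$, and in which every later member is an earlier member times a polynomial of degree at most $1$. For instance, the monomials $y^{h\gamma}$ with $\gamma\in[0,t)^M$ lie in a tree with at most $ht^M$ members. We begin with the standard rules.

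\begin{lem}\label{rules}
\begin{enumerate}
\item Linearizations of $F$ and $G$ of sizes $\ell$ and $\ell'$ give linearizations of $F+G$, $FG$ and $\diag(F,G)$ of size $\ell+\ell'$. These are triangular if the given ones are. Multiplication by constant matrices does not increase the size.
\item A column or row whose entries belong to a tree with $\ell$ members has $\tau\le\ell$.
\item A linearization can be replaced by one of the same size with $T(0)=0$. It gives a realization of the same dimension. If it is triangular, then the $A_j$ are strictly lower triangular.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), use direct sums for $F+G$ and $\diag(F,G)$. For $FG$ use
\[
T=\begin{pmatrix}T_G&0\\B_FC_G&T_F\end{pmatrix},\qquad
B=\begin{pmatrix}B_G\\0\end{pmatrix},\qquad
C=\begin{pmatrix}0&C_F\end{pmatrix}.
\]
In (2), the column $v$ of all members satisfies $(I-T)v=(1,0,\dots,0)^T$ with $T$ strictly lower triangular. For rows, transpose and reverse the order of the indices. In (3), put $A(x)=(I-T(0))^{-1}(T(x)-T(0))$ and $B'=(I-T(0))^{-1}B$. Then
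\[
F=C(I-A(x))^{-1}B'=CB'+C(I-A(x))^{-1}A(x)B'.\qedhere
\]
\end{proof}

The next lemma is a variant of the main construction of \cite{bddhp}. We use it only for an error term.

\begin{lem}\label{cube}
Let $1\le r\le s^M$. If $H$ is a column of $r$ polynomials, each of degree less than $s$ in every variable, then $\tau(H)\le3\cdot2^M\sqrt{rs^N}$.
\end{lem}

\begin{proof}
Put $h=\lceil(rs^M)^{1/(2M)}\rceil\le s$ and $t=\lceil s/h\rceil\le2s/h$. Let $v$ be the column of monomials $x_1^iy^\beta$ with $i<s$ and $\beta\in[0,h)^M$. Let $u$ be the row of monomials $x_2^jy^{h\gamma}$ with $j<s$ and $\gamma\in[0,t)^M$. Then $H=(I_r\otimes u)Xv$ for a constant matrix $X$. By Lemma \ref{rules},
\[
\tau(H)\le r(h+s)t^M+sh^M\le 2rs(2s/h)^M+sh^M .
\]
Finally, $\sqrt{rs^M}\le h^M\le2^M\sqrt{rs^M}$.
\end{proof}

Let $V_s$ be the space of real polynomials in $x_1,x_2$ of degree less than $s$. The following lemma combines the duality between powers of linear forms and multiple points \cite{ei} with the Schwartz--Zippel lemma with multiplicities \cite{dkss}. Its merit is that it uses only $\rho^2$ copies of $V_s$, which is asymptotically the least possible number.

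\begin{lem}\label{powers}
For all integers $\rho,s\ge1$,
\[
V_{\rho s}=\sum_{0\le i,j<\rho}(1+ix_1+jx_2)^{(\rho-1)s}\,V_s .
\]
\end{lem}

\begin{proof}
The right side is contained in the left. Let $\lambda$ be a linear functional on $V_{\rho s}$ which vanishes on the right side, and put
\[
G(a,b)=\lambda\big((1+ax_1+bx_2)^{\rho s-1}\big).
\]
Then $\deg G<\rho s$, and all derivatives of $G$ of order less than $s$ vanish at the points of $[0,\rho)^2$. These two properties force $G=0$, by induction on $s$; the case $s=0$ is trivial. Indeed, $G$ has at least $\rho s$ zeros, counted with multiplicity, on each line $a=i$. So it is divisible by $\prod_{i<\rho}(a-i)$, and the quotient has the two properties with $s-1$ in place of $s$. The coefficients of $G$ are nonzero multiples of the values of $\lambda$ on monomials. Hence $\lambda=0$.
\end{proof}

Put $\Pi_s=V_s+x_3V_s+\dots+x_NV_s$. The next lemma is the main step of the construction.

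\begin{lem}\label{core}
Let $\Phi\in\R[x]^{m\times g}$ and $\Psi\in\R[x]^{g\times n}$. Suppose that every real $m\times n$ polynomial matrix of degree at most $d$ equals $\Phi X\Psi$ for some $X\in\Pi_s^{g\times g}$. Then for every $F\in\K[x]^{m\times n}$ of degree at most $d$ there is a polynomial matrix $F'$ such that $F'-F$ has no terms of degree at most $d$, and
\[
\deg F'\le\deg\Phi+\deg\Psi+s,\qquad
\tau(F')\le(g+m)(s+1)+2\tau(\Phi)+2\tau(\Psi).
\]
\end{lem}

\begin{proof}
Put $\lambda_c=x_1+cx_2$ and $\Lambda=\lambda_1\cdots\lambda_s$. Consider matrices made of $g\times g$ blocks indexed by $0,\dots,s$. Let $T_0$ have the blocks $\lambda_cI_g$ in the positions $(c,c-1)$ and zeros elsewhere. Let $E$ range over the strictly block lower triangular matrices whose entries are polynomials over $\K$ of degree at most $1$. Denote by $G(E)$ the block $(s,0)$ of $(I-T_0-E)^{-1}$. Since $(T_0+E)^{s+1}=0$, we have
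\[
\deg G(E)\le s,\qquad \tau(G(E))\le g(s+1),\qquad G(0)=\Lambda I_g .
\]

The differential of $G$ at $0$ is
\[
E\mapsto\sum_{0\le b<a\le s}\pi_{ab}E_{ab},\qquad
\pi_{ab}=\lambda_1\cdots\lambda_b\,\lambda_{a+1}\cdots\lambda_s .
\]
Fix $k$ with $0\le k<s$. The $k+1$ products with $a-b=s-k$ are binary forms of degree $k$. They are linearly independent, because $\pi_{ab}$ is not divisible by $\lambda_{b+1}$ while those with a larger $b$ are. So the $\pi_{ab}$ span $V_s$, and the range of the differential contains all $g\times g$ matrices with entries in $\K\otimes_\R\Pi_s$.

Let $[\,\cdot\,]_d$ denote the Taylor polynomial of degree $d$, and consider the map
\[
E\mapsto\big[\Phi\,(G(E)-G(0))\,\Psi\big]_d .
\]
It is a polynomial map between finite-dimensional real vector spaces, and it vanishes at $0$. By hypothesis its differential at $0$ is onto the space of matrices over $\K$ of degree at most $d$. By the implicit function theorem, it takes the value $\varepsilon F$ for some real $\varepsilon>0$ and some $E$. Put
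\[
F'=\varepsilon^{-1}\big(\Phi G(E)\Psi-\Lambda\Phi\Psi\big).
\]
Since $\tau(\Lambda I_m)\le m(s+1)$, Lemma \ref{rules} gives the bound on $\tau(F')$.
\end{proof}

The last two lemmas serve the lower bound. For $a\in\C^{k\times k}$ let $O_a$ be its similarity class, and let $o(a)=\dim O_a$. This is the rank of the map $\xi\mapsto[\xi,a]$. The proof below adapts the argument showing that the global nilpotent cone is Lagrangian \cite{laumon,ginzburg}. The dimension of the variety of pairs spanning a nilpotent space was found in \cite{cm}; see also \cite{kwon} on lines in nilpotent orbit closures.

\begin{lem}\label{lines}
Let $a\in\C^{k\times k}$ and $\Gamma\in\C[t_1,t_2]$. Let $\mathcal F$ be the set of $z\in\C^{k\times k}$ such that
\[
\det(I-t_1a-t_2z)=\Gamma(t_1,t_2),\qquad o(a+tz)\le o(a)\quad\text{for all }t\in\C .
\]
Then $\dim\mathcal F\le o(a)/2$.
\end{lem}

\begin{proof}
\emph{Step 1: reduction to lines.}
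Let $\mathcal N$ be the closed set of matrices $b$ which have the same characteristic polynomial as $a$ and satisfy $o(b)\le o(a)$. It is a finite union of similarity classes. The boundary of a class consists of classes of smaller dimension, so $O_a$ is Zariski open in $\mathcal N$. Put
\[
\mathcal L=\{z:\ a+\C z\subset\mathcal N\}.
\]
Suppose that $\mathcal F$ is not empty. Its asymptotic cone consists of the limits $z=\lim\varepsilon_iz_i$ with $z_i\in\mathcal F$ and $\varepsilon_i\to0$, and has the same dimension as $\mathcal F$. For such a limit,
\[
\det(I-t_1a-t_2z)=\lim\Gamma(t_1,\varepsilon_it_2)=\det(I-t_1a),
\]
and $o(a+tz)\le o(a)$ by semicontinuity of the rank. Hence $z\in\mathcal L$. It suffices to prove that $\dim Y\le o(a)/2$, where $Y$ is the smooth locus of an irreducible component of $\mathcal L$.

\emph{Step 2: a family of flags.}
Let $\mu_1,\dots,\mu_k$ be the eigenvalues of $a$, with multiplicity. For $b\in O_a$ put
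\[
E_0(b)=0,\qquad E_j(b)=\ker\,(b-\mu_1)\cdots(b-\mu_j).
\]
This is a flag whose dimensions do not depend on $b$, and $(b-\mu_j)E_j(b)\subset E_{j-1}(b)$. Let $\mathfrak p$ be the algebra of matrices preserving every $E_j(a)$. Let $\mathfrak n$ consist of the matrices mapping every $E_j(a)$ into $E_{j-1}(a)$. Then $\tr(\mathfrak n\mathfrak p)=0$.

We have $a+tz\in O_a$ on a Zariski open subset of $Y\times\C$ which contains $Y\times\{0\}$. So $(z,t)\mapsto E_\bullet(a+tz)$ is a rational map from the smooth variety $Y\times\mathbb P^1$ to a projective flag variety. It is regular outside a closed set of codimension at least $2$, and this set does not project onto $Y$. Fix $z_0\in Y$ outside its projection.

Near each point of $\{z_0\}\times\mathbb P^1$ the flag can be written as $S(z,t)E_\bullet(a)$, with $S$ holomorphic and invertible. For finite $t$ we have, by continuity,
\begin{equation}\label{flag}
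S^{-1}(a+tz)S\in a+\mathfrak n .
\end{equation}

\emph{Step 3: isotropy.}
Let $z_1,z_2$ be tangent vectors to $Y$ at $z_0$, and let $\partial_1,\partial_2$ be the corresponding derivatives. At $z=z_0$ put $b=a+tz_0$ and $\xi_i=(\partial_iS)S^{-1}$. Differentiating \eqref{flag} gives
\begin{equation}\label{nil}
tz_i+[b,\xi_i]\in S\mathfrak nS^{-1}.
\end{equation}
Define
\[
\omega(t)=\tr\big(tz_1\xi_2-tz_2\xi_1+b[\xi_1,\xi_2]\big).
\]
Another choice of $S$ replaces $\xi_i$ by $\xi_i+\pi_i$ with $\pi_i\in S\mathfrak pS^{-1}$. It changes $\omega$ by
\[
\tr\big((tz_1+[b,\xi_1+\pi_1])\pi_2\big)-\tr\big((tz_2+[b,\xi_2])\pi_1\big).
\]
This is zero, by \eqref{nil} applied to both choices. So $\omega$ is a well-defined entire function. Near $t=\infty$ we can take the $\xi_i$ bounded, so $\omega(t)=O(|t|)$. Thus $\omega$ is a polynomial of degree at most $1$.

Near $t=0$ we can choose $S$ so that $a+tz=SaS^{-1}$ and $S(z,0)=I$. Then $tz_i=[\xi_i,b]$ and $\xi_i=t\eta_i+O(t^2)$, so $z_i=[\eta_i,a]$. Substituting, we get
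\[
\omega(t)=-t^2\tr(a[\eta_1,\eta_2])+O(t^3).
\]
Therefore $\tr(a[\eta_1,\eta_2])=0$. Since $\tr(a[\eta_1,\eta_2])=\tr([a,\eta_1]\eta_2)$, the rule
\[
([\eta_1,a],[\eta_2,a])\mapsto\tr(a[\eta_1,\eta_2])
\]
defines a nondegenerate skew form on the space $[\C^{k\times k},a]$, which has dimension $o(a)$. We have shown that the tangent space of $Y$ at $z_0$ is an isotropic subspace of it.
\end{proof}

\begin{lem}\label{count}
Let $Z\subset(\C^{k\times k})^N$ be the set of tuples for which all irreducible factors of $\det(I-A(x))$ have degree at most $e$. Then $Z$ is constructible, and
\[
\dim Z\le k^2+\tfrac12(N-1)k(k+e+3).
\]
\end{lem}

\begin{proof}
The determinant is a product of polynomials with constant term $1$ and degrees $e_i\le e$, where $\sum e_i\le k$. Such products form a constructible set, so $Z$ is constructible.

Let $Z^0\subset Z$ be the constructible subset on which $o(A(x))\le o(A_1)$ for all $x\in\C^N$. For any tuple, $o(A(x))$ attains its maximum on a Zariski open set of $x$. So $Z$ is the union of the images of $Z^0$ under the countably many invertible linear changes of variables with rational coefficients. Hence $\dim Z=\dim Z^0$.

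On $Z^0$ consider the map
\[
A\mapsto(A_1,\Gamma_2,\dots,\Gamma_N),\qquad\Gamma_j=\det(I-t_1A_1-t_2A_j).
\]
Each $\Gamma_j$ is a product as above, now in two variables. So it lies in a set of dimension at most $\max\sum_ie_i(e_i+3)/2\le k(e+3)/2$. By Lemma \ref{lines}, the fibres of the map have dimension at most $(N-1)k^2/2$. Adding these bounds to $k^2$, which accounts for $A_1$, proves the lemma.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{upper}
Fix $N\ge3$ and $m,n\ge1$. Every $F\in\K[x_1,\dots,x_N]^{m\times n}$ of degree at most $d$ satisfies
\[
\tau(F)\le\sqrt{\frac{2mn}{(N-1)\,N!}}\;d^{N/2}+O(d^{N/2-1/14}).
\]
\end{prop}

\begin{proof}
We may assume that $d$ is large. Put
\[
s=\lceil d^{6/7}\rceil,\qquad
h=\bigg\lceil\Big(\frac{2m(N-1)d^N}{n\,N!\,s^2}\Big)^{1/(2M)}\bigg\rceil .
\]
Then $h$ has the order of $d^{1/2+1/(7M)}$. In particular, $d^{1/2}=O(h)$ and $h=O(d^{9/14})$. We first construct $\Phi$ and $\Psi$ for Lemma \ref{core}.

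\emph{Step 1: the right factor.}
As in \cite{bddhp}, we use a lattice of index $M+1$. Let $\psi$ be the column of monomials $y^\beta$ with $\beta\in[0,h)^M$ such that either some $\beta_j=0$, or $\sum_jj\beta_j\equiv0\pmod{M+1}$. Every $y^\beta$ with $\beta\in[0,h)^M$ is an entry of $\psi$, or an entry of $\psi$ times one of $x_3,\dots,x_N$. Indeed, if all $\beta_j>0$ and $\sum_jj\beta_j\equiv i$ with $1\le i\le M$, we lower $\beta_i$ by $1$. Writing $|\psi|$ for the number of entries, we have
\[
|\psi|=\frac{h^M}{N-1}+O(h^{M-1}),\qquad\deg\psi\le Mh,\qquad\tau(\psi)\le h^M .
\]

\emph{Step 2: the left factor.}
For $\gamma\in\Z_+^M$ with $h|\gamma|\le d$, let $\rho_\gamma$ be the integer satisfying
\[
(\rho_\gamma-1)s\le d-h|\gamma|<\rho_\gamma s .
\]
Let $\phi$ be the row of all polynomials
\[
y^{h\gamma}(1+ix_1+jx_2)^{(\rho_\gamma-1)s},\qquad0\le i,j<\rho_\gamma .
\]
Then $\deg\phi\le d$. We have $\rho_\gamma=(d-h|\gamma|)/s+O(1)$, and the integral of $(d-|u|)^2$ over the simplex $u\in\R_+^M$, $|u|=\sum u_j\le d$, equals $2d^N/N!$. Comparing the sum with the integral, we find
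\[
|\phi|=\sum_\gamma\rho_\gamma^2=\frac{2d^N}{N!\,s^2h^M}\big(1+O(d^{-1/7})\big).
\]
There are $O((d/s)^3)=O(d^{3/7})$ triples $(\rho_\gamma,i,j)$. The entries belonging to one triple lie in a tree with at most $d+1+h(d/h+1)^M=O(d^{(N-1)/2})$ members. Hence $\tau(\phi)=O(d^{N/2-1/14})$.

\emph{Step 3: the main term.}
A monomial of degree at most $d$ has the form $y^{h\gamma}y^\beta w$ with $\beta\in[0,h)^M$ and $w\in V_{\rho_\gamma s}$. By Lemma \ref{powers} and Step 1, it equals $\phi X\psi$ for a matrix $X$ with entries in $\Pi_s$. Put $g=\max(m|\phi|,n|\psi|)$. Let $\Phi$ be $I_m\otimes\phi$ and let $\Psi$ be $I_n\otimes\psi$, padded with zeros to $g$ columns and $g$ rows respectively. They satisfy the hypothesis of Lemma \ref{core}.

By the choice of $h$, both $m|\phi|$ and $n|\psi|$ equal $nh^M(1+O(d^{-1/7}))/(N-1)$. Therefore
\[
g(s+1)=\sqrt{\frac{2mn}{(N-1)\,N!}}\;d^{N/2}\big(1+O(d^{-1/7})\big).
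\]
Lemma \ref{core} gives a matrix $F'$ for which $\tau(F')$ satisfies the required bound. Its degree is at most $d+Mh+s\le d+2s$.

\emph{Step 4: the remainder.}
Only monomials $x^\alpha$ with $d<|\alpha|\le d+2s$ occur in $F'-F$. Their exponents lie in $r=O((d/s)^{N-1})$ cubes $s\gamma+[0,s)^N$, where $\gamma\in\Z_+^N$, and $r\le s^M$ for large $d$. So each entry of $F'-F$ is a product $uH$, where $u$ is the row of the $r$ monomials $x^{s\gamma}$ and $H$ is as in Lemma \ref{cube}. We have
\[
\tau(u)=O(rd)=O(d^{(N+6)/7}),\qquad
\tau(H)=O\big(\sqrt{d^{N-1}s}\,\big)=O(d^{N/2-1/14}).
\]
Since $(N+6)/7\le N/2-1/14$ for $N\ge3$, it follows that $\tau(F'-F)=O(d^{N/2-1/14})$. Writing $F=F'-(F'-F)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
For polynomials, apply Proposition \ref{upper} with $N=3$ and Lemma \ref{rules}(3). The $A_j$ are strictly triangular, so $\Delta_A=1$.

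For a quotient, apply the same argument to the $m\times(n+m)$ matrix $(P\ \ I-Q)$. Since $Q(0)=I$, this gives
\[
P=D+C(I-A(x))^{-1}B'(x),\qquad I-Q=C(I-A(x))^{-1}B''(x),
\]
with $\Delta_A=1$ and with dimension at most $\kappa d^{3/2}+O(d^{10/7})$. Put $W=(I-A(x))^{-1}(B'(x)+B''(x)R)$. From $R=P+(I-Q)R$ we get $R=D+CW$. Hence
\[
R=D+C\big(I-A(x)-B''(x)C\big)^{-1}\big(B'(x)+B''(x)D\big).
\]
This is a realization of the same dimension, and
\[
\det\chi\big(I-A(x)-B''(x)C\big)=\det\chi\big(I-C(I-A(x))^{-1}B''(x)\big)=\det\chi(Q).
\]
The statement on the Gleason problem follows from the discussion after Theorem \ref{old}.
\end{proof}

\subsection{The lower bound}
We use the basic facts on the dimension of semialgebraic sets; see \cite{bcr}.

\begin{prop}\label{lower}
Let $m,n,d\ge1$ and $p=m(m+n)\binom{d+3}3-m^2$. For almost every $(P,Q)\in\mathcal Q_d$ the following holds. If $Q^{-\odot}\odot P$ has a realization of dimension $\ell$ in which all irreducible factors of $\Delta_A$ have degree at most $e$, then
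\begin{equation}\label{ineq}
\ell^2+\tfrac12\ell(e+3)+(m+3n)\ell+mn\ge p .
\end{equation}
The same holds for almost every $P\in\mathcal P_d$, with $p=mn\binom{d+3}3$.
\end{prop}

\begin{proof}
The space of parameters has real dimension $4p$. We claim that, for some $K$, the polynomial map $\mathcal J$ which sends the parameters to the Taylor polynomial $[R]_K$ has an injective differential at some point. For $\mathcal P_d$ this is clear.

For $\mathcal Q_d$ take $Q=\diag(q_1,\dots,q_m)$ with $q_j=1-jx_1^d$, and let all entries of $P$ be $1$. If the variation $(\dot P,\dot Q)$ does not change $R$ to first order, then $\dot P=\dot QQ^{-1}P$. So $\sum_j\dot Q_{ij}/q_j$ is a polynomial for every $i$. The $q_j$ are real and pairwise coprime, so $q_j$ divides $\dot Q_{ij}$. Since $\deg\dot Q\le d$ and $\dot Q(0)=0$, we get $\dot Q=0$, and then $\dot P=0$. The space of variations is finite-dimensional, so finitely many Taylor coefficients already force this conclusion. This proves the claim.

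It follows that $\mathcal J$ is an immersion on a dense open set. So the preimage under $\mathcal J$ of a semialgebraic set of dimension less than $4p$ is semialgebraic with empty interior, and hence has measure zero.

Call a realization reachable if no proper right subspace of $\HH^\ell$ contains the columns of all the $B_j$ and is invariant under all the $A_j$. Restricting any realization to the smallest such subspace gives a reachable realization of the same function. This does not increase $\ell$, and it replaces $\Delta_A$ by a divisor. So we need only consider reachable realizations.

Fix $\ell$ and $e$. The image of $\chi$ is a real form, and the real points of a complex variety have real dimension at most its complex dimension. By Lemma \ref{count} with $N=3$ and $k=2\ell$, the reachable realizations in question form a semialgebraic set of dimension at most
\[
4\ell^2+2\ell(2\ell+e+3)+4(m+3n)\ell+4mn .
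\]
The group $GL_\ell(\HH)$ acts on this set by similarity, without changing the function. The action is free. Indeed, if $S$ commutes with the $A_j$ and $SB_j=B_j$ for all $j$, then $\ker(S-I)=\HH^\ell$ by reachability. Thus the orbits have dimension $4\ell^2$. So the Taylor polynomials $[R]_K$ of these realizations form a semialgebraic set whose dimension is at most four times the left side of \eqref{ineq}. For each of the countably many pairs $(\ell,e)$ which violate \eqref{ineq}, the corresponding parameters therefore form a null set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
In both cases $p\ge\kappa^2d^3$. So (3) follows from \eqref{ineq}, and we may always take $e=2\ell$.

If a realization of $Q^{-\odot}\odot P$ has no hidden modes, then each irreducible factor of $\Delta_A$ divides $\det\chi(Q)$. So we may take $e=2md$, and \eqref{ineq} gives $\ell\ge\kappa d^{3/2}-O(d)$.

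It remains to check that the realization in (1) has no hidden modes for almost every $(P,Q)$. For polynomials there is nothing to prove. Fix $Q$ and an irreducible factor $q$ of $\det\chi(Q)$. The $P$ for which $\chi(Q)^{-1}\chi(P)$ has no pole along $q=0$ form a real subspace of $\mathcal P_d$. Suppose it contained all constant $P$. Their images under $\chi$ span $\C^{2m\times2n}$, so $\chi(Q)^{-1}$ would have no pole along $q=0$. Neither would its determinant, which is absurd. Thus for each $Q$ the exceptional $P$ lie in finitely many proper subspaces. The set of exceptional pairs is semialgebraic, and by Fubini's theorem it is null.
\end{proof}

\subsection{Polynomials of several complex variables}
The determinantal complexity $\dc(f)$ of $f\in\C[x_1,\dots,x_N]$ is the least size of a square matrix with entries of degree at most $1$ and determinant $f$. For $N=2$ it equals $\deg f$; this goes back to Dixon \cite{dixon}. See \cite{ju} for a recent account of what is known in more variables. Here the determinant itself is prescribed, so hidden modes cannot occur and our two bounds meet.

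\begin{cor}\label{det}
Fix $N\ge3$. A general polynomial $f\in\C[x_1,\dots,x_N]$ of degree $d$ has
\[
\dc(f)=\sqrt{\frac{2}{(N-1)\,N!}}\;d^{N/2}+O(d^{N/2-1/14}),
\]
and the upper bound holds for every polynomial of degree at most $d$.
\end{cor}

\begin{proof}
A triangular linearization of $f$ gives
\[
f=\det\begin{pmatrix}I-T(x)&-B\\C&0\end{pmatrix},
\]
so the upper bound follows from Proposition \ref{upper}.

A general $f$ is irreducible and has $f(0)\ne0$. With $k=\dc(f)$, we can then write $f=f(0)\det(I_k-A(x))$. The $A_j$ have no nontrivial common invariant subspace, since otherwise one diagonal block would give a smaller representation. By Schur's lemma, their orbit under simultaneous similarity has dimension $k^2-1$. By Lemma \ref{count} with $e=d$, the polynomials which arise in this way lie in a variety of dimension at most $2+(N-1)k(k+d+3)/2$. For general $f$ this number must be at least $\binom{d+N}N$. Hence
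\[
k\ge\sqrt{\frac2{N-1}\binom{d+N}N}-O(d).\qedhere
\]
\end{proof}

Unlike those of \cite{bddhp}, our representations depend nonlinearly on the coefficients of $f$. The lower bound holds whatever the dependence.

\section{Hidden modes}\label{hidden}

In one variable a realization of least dimension has no hidden modes. In three variables this fails, even for generic functions. We return to $N=3$ and $\K=\HH$, and let the number of rows grow with the degree.

\begin{thm}\label{tall}
Let $n=1$, and let $m=m(d)$ satisfy $m/d\to\infty$ and $m/d^3\to0$. Then every $P\in\mathcal P_d$ has $\delta(P)\le(1+o(1))\sqrt{md^3/12}$. For almost every $P\in\mathcal P_d$,
\[
\delta(P)=(1+o(1))\sqrt{md^3/12},\qquad
\delta_0(P)\ge(1-o(1))\sqrt{md^3/6}.
\]
\end{thm}

The proof first matches $P$ to order $d$, using a full pencil instead of a triangular one. The higher terms are then removed by the following lemma, and this is where the hidden modes appear.

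\begin{lem}\label{trunc}
If a column $H$ of power series has a linearization of size $\ell$, then $[H]_d$ has one of size $\ell+O(d^2)$. The implied constant is absolute.
\end{lem}

\begin{proof}
By Lemma \ref{rules}(3) we may write $H=C(I-A(x))^{-1}B$. Then
\[
[H]_d=C(I-A(x))^{-1}\big(B-A(x)^{d+1}B\big).
\]
The last factor is a constant matrix times the column formed by $1$ and the monomials of degree $d+1$. It suffices to place these monomials in a tree with $O(d^2)$ members.

Let $\mathcal M_j$ be the set of monomials obtained from them by rounding each exponent down to a multiple of $2^j$. It has $O((d/2^j+1)^2)$ elements, and it equals $\{1\}$ once $2^j>d+1$. Each element of $\mathcal M_j$ is obtained from an element of $\mathcal M_{j+1}$ by at most $3\cdot2^j$ multiplications by variables. Summing over the $j$ with $2^j\le d+1$ gives $O(d^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tall}]
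Since $m=o(\sqrt{md^3})$, the two lower bounds follow from \eqref{ineq}, with $e=2\ell$ and $e=0$ respectively. We prove the upper bound.

\emph{Step 1: the pencil.}
Put $s=\lceil\sqrt{d^3/(12m)}\,\rceil$ and $k=\lceil\sqrt s\,\rceil$. Then $s\to\infty$ and $s=o(d)$. Let $\psi$ be the column of monomials $x_1^{si}x_2^{sj}x_3^{2t}$ of degree at most $d$. It has $(1+o(1))d^3/(12s^2)=(1+o(1))m$ entries. They lie on $O(d^2/s^2)$ chains in the direction of $x_3$, so $\tau(\psi)=O(d^3/s^2)=O(m)$.

Put $q=\lceil\max(m,|\psi|)/k\rceil$, and pad $P$ and $\psi$ with zeros to height $kq$. Cut $\psi$ into columns $\psi_1,\dots,\psi_k$ of height $q$, and put $\psi_0=\psi_1+\dots+\psi_k$.

Let $J$ be the ideal $(x_1^s,x_2^s)$ of $\R[x_1,x_2]$. Choose real linear forms $\lambda_0,\dots,\lambda_k$ in $x_1,x_2$ such that, whenever $a\ne b$, the space
\[
U_{ab}=\operatorname{span}\{\lambda_a^i\lambda_b^j:\ 0\le i,j<s\}
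\]
maps onto $\R[x_1,x_2]/J$. For each pair this is a Zariski open condition, and it holds for the forms $x_1,x_2$. So general forms will do.

Consider matrices made of $q\times q$ blocks indexed by the pairs $(a,i)$ with $0\le a\le k$ and $0\le i<s$. Let $T_0$ have the blocks $\lambda_aI_q$ in the positions $((a,i),(a,i-1))$ and zeros elsewhere. Let $B$ be the constant matrix for which $B\psi$ has $\psi_a$ in position $(a,0)$, for $0\le a\le k$, and zeros elsewhere. Let $C$ select the positions $(a,s-1)$ with $1\le a\le k$. For any small matrix $E$ with entries of degree at most $1$, put
\[
G(E)=C(I-T_0-E)^{-1}B\psi .
\]
This column has a linearization of size $(k+1)qs+O(m)=(1+o(1))ms$. The column $G(0)$ consists of the pieces $\lambda_a^{s-1}\psi_a$, so $\tau(G(0))\le k(s+\tau(\psi))=o(ms)$.

\emph{Step 2: the differential.}
We claim that the differential of $E\mapsto[G(E)]_d$ at $0$ is onto the space of columns of degree at most $d$. Different coordinates of the differential involve different rows of $E$, so we can consider one coordinate, in piece $a$ say.

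Let $\mathcal T$ be the real span of the monomials of degree greater than $d$ and of the entries of the columns $u\psi_b$, where $b\ne a$ and $u\in U_{ab}$. Modulo terms of degree greater than $d$, the range of our coordinate contains $\HH\otimes_\R(\mathcal T+x_3\mathcal T)$. So it suffices to show that $w\psi$ has its entries in $\mathcal T$ for every real form $w$ in $x_1,x_2$.

We use induction on $\deg w$. Suppose first that $w\in J$, so that $w=x_1^sw'+x_2^sw''$ with forms $w',w''$ of lower degree. Each nonzero entry of $x_1^s\psi$ or $x_2^s\psi$ is an entry of $\psi$ or has degree greater than $d$, so the induction hypothesis applies. In general, for each $b\ne a$, the form $w$ is the sum of an element of $U_{ab}$ and a form in $J$ of the same degree. Hence $w\psi_b$ has its entries in $\mathcal T$ for $b\ne a$. So does $w\psi_a$, because $\psi_a=\psi_0-\sum_{b\ne0,a}\psi_b$. This proves the claim.

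\emph{Step 3: conclusion.}
By the implicit function theorem, $[G(E)-G(0)]_d=\varepsilon P$ for some small $E$ and some $\varepsilon>0$. Apply Lemma \ref{trunc} to $H=\varepsilon^{-1}(G(E)-G(0))$. Together with Lemma \ref{rules}(3), this gives
\[
\delta(P)\le(1+o(1))ms+O(d^2)=(1+o(1))\sqrt{md^3/12},
\]
where we have used $m/d\to\infty$.
\end{proof}

\begin{rem}
For fixed $m$ and $n$, the cost $d^2$ of Lemma \ref{trunc} exceeds $d^{3/2}$, and the construction is of no use. In that case Theorem \ref{main} places the generic order between $(\kappa/\sqrt2-o(1))d^{3/2}$ and $(\kappa+o(1))d^{3/2}$. We expect the upper value to be correct, but we have no proof. By Theorem \ref{tall}, a proof would have to use that $m$ is not large compared with $d$.
\end{rem}

\end{document}
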